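\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setting}[defn]{Setting}
\newtheorem{constr}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
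\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\aft}{\mathrm{aft}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\LEq}{LEq}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Dual}{Dual}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title{Cartier modules on $F$-finite schemes\\ and the range of the $6\frac12$-functor formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

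\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$. Mattis and Wei{\ss} constructed a functor formalism with tensor products for Cartier modules in ind-coherent sheaves, on derived schemes that are separated and almost of finite type over $\Fp$. We extend it to all $F$-finite noetherian derived schemes. The exceptional pullback is defined, is symmetric monoidal and satisfies the projection formula for every morphism. Base change holds whenever one of the two morphisms is almost of finite type. Nothing is assumed to be separated.

This class of schemes is optimal. If the Cartier modules on a noetherian derived scheme admit a tensor product that lifts a linear tensor product of ind-coherent sheaves, then the scheme is $F$-finite.
\end{abstract}

\tableofcontents

\section{Introduction}

A Cartier module on an $\Fp$-scheme is a sheaf $M$ with a map $\kappa\colon F_*M\to M$, where $F$ is the absolute Frobenius. The basic example is a dualizing complex with the trace of Frobenius. Since the work of Blickle and B\"ockle \cite{BB11,BB13}, the usual setting for the theory has been noetherian schemes that are \emph{$F$-finite}, meaning that $F$ is a finite morphism. These include varieties over perfect fields, together with their function fields, local rings and completions.

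For a noetherian derived $\Fp$-scheme $X$, let $\Cart(X)$ be the category of Cartier modules in $\IndCoh(X)$, and let $U\colon\Cart(X)\to\IndCoh(X)$ be the forgetful functor. Mattis and Wei{\ss} \cite{MW26} construct a coherent system of pushforwards $f_*$ along all morphisms, and of exceptional pullbacks $f^!$ along morphisms that are separated and almost of finite type (\emph{aft}). Their main theorem adds a shriek tensor product, which yields what they call a $6\frac12$-functor formalism. It applies only to schemes that are separated and aft over $\Fp$. The reason is that their tensor product is pulled back from $X\times X$, which need not be noetherian. Already $\Spec\overline{\mathbb F}_p$ is excluded.

Some of this structure is known for classical $F$-finite schemes. Bhatt, Blickle, Schwede and Tucker \cite{BBST} construct a canonical dualizing complex, compatible with morphisms of finite type. For an $F$-finite noetherian ring they identify it with the unit of a shriek tensor product on $D^+_{\mathrm{coh}}$. Carvajal-Rojas and St\"abler \cite{CS} pull back Cartier modules along regular $F$-finite morphisms. Baudin \cite{Bau} and Ren \cite{Ren} prove dualities between coherent Cartier modules and Frobenius modules. Here we construct the whole formalism on $F$-finite derived schemes, and we show that it cannot be extended to any other noetherian scheme.

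\subsection*{Functor formalisms on $F$-finite schemes}

Let $\cN$ be the category of noetherian derived $\Fp$-schemes. Let $\cS\subseteq\cN$ be the full subcategory of those $X$ whose classical truncation $X^\cl$ is $F$-finite. Since products of such schemes need not be noetherian, we encode tensor products on the category $\cS^\Pi$ obtained by freely adjoining finite products.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:A}
Cartier modules have the following functoriality on $\cS$.
\begin{enumerate}[label=(\alph*)]
\item For $X\in\cS$, both $\Cart(X)$ and $\IndCoh(X)$ carry presentably symmetric monoidal structures $\otimes^!$, and $U$ is symmetric monoidal. The unit is a dualizing complex $\omega_X$, with structure map adjoint to an equivalence $\omega_X\simeq F^!\omega_X$.
\item Every morphism $f\colon X\to Y$ in $\cS$ induces a colimit-preserving symmetric monoidal functor $f^!\colon\Cart(Y)\to\Cart(X)$. These form a functor $\cS^\op\to\CAlg(\PrL)$. The same holds for $\IndCoh$, compatibly with $U$.
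\item Every morphism $f$ in $\cS$ satisfies the projection formula
\[ f_*(M\otimes^!f^!N)\simeq f_*M\otimes^!N. \]
\item Let $f\colon X\to S$ and $g\colon Y\to S$ be morphisms in $\cS$, at least one of which is aft. Let $g'$ and $f'$ be the projections from $X\times_SY$ to $X$ and $Y$. Then $f^!g_*\simeq g'_*f'^!$.
\end{enumerate}
The tensor products, all exceptional pullbacks, and the pushforwards along aft morphisms assemble into a symmetric monoidal functor
\[ \Span(\cS^\Pi,\all,\aft)\longrightarrow\PrL. \]
On spans with separated right leg it refines to a $2$-functor. On spans in $\cS$ with both legs separated and aft, this $2$-functor is equivalent to that of \cite{MW26}.
\end{introthm}

In particular there are internal homs, and every morphism gives adjunctions $f_*\dashv f^\times$ and $f^!\dashv f_\flat$. For example, $f^!$ is defined for completions, for inclusions of generic points, and for arbitrary extensions of $F$-finite fields.

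\begin{rmk*}
On schemes separated and aft over $\Fp$, the unit and the tensor product are given by the same formulas as in \cite{MW26}; see Remark \ref{rmk:formulas}. The coherent comparison in Theorem \ref{intro:A} concerns the underlying $2$-functors. We do not compare the coherence data of the two tensor products.
\end{rmk*}

The non-multiplicative formalism of \cite{MW26} is defined on all of $\cN$, so one may hope for a tensor product there as well. Our second theorem says exactly when one exists.

\begin{introthm}[Theorem \ref{thm:converse}]\label{intro:B}
For $X\in\cN$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is $F$-finite.
\item There are monoidal structures on $\Cart(X)$ and $\IndCoh(X)$ for which $U$ is monoidal and the $\QCoh(X)$-module $\IndCoh(X)\in\PrL$ is a $\QCoh(X)$-algebra.
\end{enumerate}
\end{introthm}

Condition (ii) asks for no symmetry, no functoriality in $X$, and no property of the unit. It fails, for instance, for the field $\Fp(t_1,t_2,\dots)$.

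The remaining half functor is the left adjoint $f^*$ of $f_*$. It is constructed in \cite{MW26} for eventually coconnective $f$, and is expected there to commute with $U$ when $f$ is \'etale. We confirm this and give the exact conditions.

\begin{introprop}[Proposition \ref{prop:half}]\label{intro:C}
Let $f\colon X\to Y$ be a morphism in $\cS$. The functor $f_*$ on Cartier modules has a left adjoint $f^*$ if and only if $f$ is eventually coconnective. In that case $f^*U\to Uf^*$ is an equivalence if and only if the relative Frobenius $X\to X\times_{Y,F}Y$ is one. In particular this holds for \'etale $f$.
\end{introprop}

\subsection*{An overview of the construction}

We start from the dual $D(X)=\Ind(\Coh(X)^\op)$ of $\IndCoh(X)$. It has tensor products and pullbacks along all morphisms. Up to reversing arrows, this is the formalism of pro-coherent sheaves, which goes back to Deligne; see \cite[Lecture VIII]{Sch}. A \emph{$\gamma$-sheaf} is an object $A\in D(X)$ with a map $A\to F^*A$. We show that $\gamma$-sheaves form a six-functor formalism on all of $\cN$, and that they act on Cartier modules.

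If $X$ is $F$-finite, acting on a dualizing complex $\omega_X\simeq F^!\omega_X$ identifies $\gamma$-sheaves with Cartier modules. For ordinary sheaves on regular schemes this is an equivalence of Blickle and B\"ockle \cite[\S5]{BB11}. To make it compatible with the functors of \cite{MW26}, we need the complexes $\omega_X$ to form a homotopy coherent system on derived schemes, and we construct such a system directly.

On classical affine schemes we normalize $\omega_X$ using the completed product of \cite{BBST}. The normalization is a one-sided form of rigidity in the sense of Van den Bergh \cite{VdB}, similar to the definition of relative dualizing complexes in \cite{Stacks}. Only $1$-categorical compatibilities occur at this stage. The higher ones then come from Frobenius: it kills the higher homotopy sheaves of $\cO_X$, so that $\omega_{X^\cl}$ lifts uniquely to $X$ as a Cartier module with $\omega_X\simeq F^!\omega_X$.

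\subsection*{Why does base change have a hypothesis?}

The fiber product of two arbitrary morphisms in $\cS$ need not be noetherian, and then the base change formula has no meaning in this setting. The hypothesis of Theorem \ref{intro:A}(d) guarantees that the fiber product lies in $\cS$. We make no assertion when neither morphism is aft and the fiber product happens to be noetherian.

\subsection*{Linear outline}

Section \ref{sec:recall} states the results that we use. Section \ref{sec:gamma} constructs the formalism of $\gamma$-sheaves and its action. Section \ref{sec:omega} constructs the system $\omega$. Section \ref{sec:main} proves Theorem \ref{intro:A}, and Section \ref{sec:sharp} proves Theorem \ref{intro:B} and Proposition \ref{intro:C}.

\subsection*{Notation}

Categories are $(\infty,1)$-categories and $2$-categories are $(\infty,2)$-categories. We write $\map$ for mapping spectra and $\LEq$ for lax equalizers. Indexing is homological, and $(-)^+$ denotes the objects that are bounded above. The letters $I$, $P$ and $E$ denote open immersions, proper morphisms, and separated aft morphisms. We write $\cS_E\subseteq\cS$ for the wide subcategory with morphisms in $E$. A scheme that is aft over an object of $\cS$ again lies in $\cS$.

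\section{Recollections}\label{sec:recall}

We first state two general results on functor formalisms, and then the facts about ind-coherent sheaves and Cartier modules on which the rest of the paper relies.

\subsection{Construction of functor formalisms}

A \emph{Nagata setup} consists of a category $\cC$ and wide subcategories $I,P\subseteq E$ that are stable under base change, such that $I$ and $P$ are left cancellable, $E=P\circ I$, and morphisms in $I\cap P$ are truncated. By \cite[\S6.4]{MW26}, $\cN$ is an example. Hence so are $\cS$, $\cS_E$ and the slices of $\cS_E$.

We write $\Span(\cC,E,\all)$ and $\Span(\cC,\all,E)$ for the $2$-categories of spans whose left leg, respectively right leg, lies in $E$. We orient the $2$-morphisms as in \cite{MW26}: the backward span of $j\in I$ is left adjoint to its forward span, and the backward span of $p\in P$ is right adjoint to its forward span.

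A functor on $\cC$ or $\cC^\op$ is \emph{adjointable} if the images of morphisms in $I$ and $P$ have the adjoints prescribed by this convention, these adjoints satisfy the Beck--Chevalley condition for all base changes, and the double Beck--Chevalley condition holds for cartesian squares with one side in $I$ and the other in $P$. A natural transformation is adjointable if it commutes with these adjoints.

\begin{thm}[Cnossen--Lenz--Linskens]\label{thm:CLL}
Restriction to forward spans identifies the $2$-category of $2$-functors on $\Span(\cC,E,\all)$ with that of adjointable functors on $\cC$, adjointable transformations and all modifications. The same holds for $\Span(\cC,\all,E)$ and restriction to $\cC^\op$. If $\cC$ has finite products, then a symmetric monoidal adjointable functor on $\cC^\op$ extends to a symmetric monoidal $2$-functor.
\end{thm}

This is \cite[Theorem A and \S5]{CLL} after dualizing the target; compare \cite[\S3.4]{MW26}. The next result is \cite[Proposition A.5.14]{Man}; see also \cite[\S3.4]{HM}.

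\begin{thm}[Mann]\label{thm:Mann}
Let $\cC$ have finite products, and let $E\subseteq E'$ be wide subcategories stable under base change and diagonals. Let $H\colon\Span(\cC,\all,E)\to\PrL$ be a lax symmetric monoidal functor of categories. Suppose that for each $f\in E'$ there is $u\in E$ with $fu\in E$ such that every base change $V\to X$ of $u$, with \v Cech nerve $V_\bullet$, satisfies $\colim_{\Delta^\op}H(V_\bullet)\simeq H(X)$ for the forward functoriality. Then $H$ extends uniquely to $\Span(\cC,\all,E')$.
\end{thm}

\subsection{Ind-coherent sheaves and Cartier modules}

We use the following facts.

\begin{enumerate}[label=\textbf{(R\arabic*)}]
\item\label{R1} \cite[\S\S3.5, 6.4]{MW26}. There are $2$-functors $\IndCoh$ and $\Cart$ on $\Span(\cN,E,\all)$, with values in stable presentable categories and colimit-preserving functors, and $U$ is a natural transformation between them. In particular, their base change equivalences are compatible with pasting. We denote the forward and backward parts by $\Cart_*$ and $\Cart^!$, and likewise for $\IndCoh$. The functor $\Cart_*$ is $\LEq(F_*,\id)$, formed from $\IndCoh_*$. The structure map of $f^!M$ is $F_*f^!M\to f^!F_*M\to f^!M$. For $f\in P$ the first arrow is the mate of $f_*F_*\simeq F_*f_*$. For $f\in I$ it is base change, since the Frobenius square of an \'etale morphism is cartesian.

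\item\label{R2} \cite[\S\S1.2, 3, 4.1, 4.2 and Proposition 7.1.6]{Gai}, used in characteristic $p$ as in \cite[\S6.3]{MW26}. The t-structure on $\IndCoh(X)$ is right complete and compatible with filtered colimits. The functor $\Psi\colon\IndCoh(X)\to\QCoh(X)$ is an equivalence on bounded above objects, and $\IndCoh_*$ is the unique colimit-preserving extension of the pushforward functoriality of $\QCoh^+$. Flat pullback commutes with $f^!$ for $f\in E$, and $\IndCoh$ satisfies Zariski descent. For an open immersion $j\colon V\to X$, the functor $j_*$ is fully faithful and $j_*j^*\simeq j_*\cO_V\otimes-$.

\item\label{R3} \cite[\S\S2--4]{MW24}. The functor $U$ is conservative and preserves limits and colimits. It has a left adjoint $L$ with $UL\simeq\bigoplus_{e\ge0}F^e_*$. There is a t-structure on $\Cart(X)$ for which $U$ is t-exact, and its heart consists of the ordinary quasi-coherent Cartier modules on $X^\cl$. In a lax equalizer $\LEq(\Phi,\Phi')$ of exact functors, the mapping spectrum from $M$ to $N$ is the equalizer of the two evident maps $\map(M,N)\rightrightarrows\map(\Phi M,\Phi'N)$ between underlying mapping spectra.
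\end{enumerate}

It follows that $\Cart^!$ satisfies Zariski descent. Indeed, the restriction functor for a finite open cover has a right adjoint given by a finite limit of pushforwards, and the unit and counit become equivalences after applying $U$.

\section{The functor formalism of \texorpdfstring{$\gamma$}{gamma}-sheaves}\label{sec:gamma}

In this section the schemes are arbitrary objects of $\cN$. We describe the dual of $\IndCoh$, define $\gamma$-sheaves and their action on Cartier modules, and then assemble the operations on $\gamma$-sheaves into a formalism.

\subsection{The dual of ind-coherent sheaves}

This subsection is known in substance, see \cite[Lecture VIII]{Sch} and \cite{BCN}. We include proofs of the statements that we need.

Let $\APerf(X)\subseteq\QCoh(X)$ consist of the objects whose homotopy sheaves are coherent and vanish in sufficiently negative degrees. Put
\[ D(X)=\Fun^{\mathrm{ex}}(\Coh(X),\Sp)=\Ind(\Coh(X)^\op),\qquad [K]=\map(K,-)\in D(X)\quad\text{for }K\in\APerf(X). \]
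Coherent complexes are bounded, so
\begin{equation}\label{eq:tower}
\colim_n[K_n]=0\quad\text{for every tower $(K_n)$ whose connectivity tends to infinity.}
\end{equation}
In particular $[K]\simeq\colim_n[\tau_{\le n}K]$.

\begin{lem}\label{lem:D}
There is a functor $D^*\colon\cN^\op\to\CAlg(\PrL)$ for which $[-]\colon\APerf(X)^\op\to D(X)$ is symmetric monoidal and natural in $X$. The dual functor $X\mapsto\Fun^{\mathrm L}(D(X),\Sp)$ is $\IndCoh_*$.
\end{lem}
\begin{proof}
The categories $D'(X)=\Ind(\APerf(X)^\op)$ form a functor to $\CAlg(\PrL)$. Write $h^K\in D'(X)$ for the object given by $K$. The restriction $r\colon D'(X)\to D(X)$ preserves colimits and has a fully faithful left adjoint $\ell$, so it is a localization. Its kernel is generated by the objects
\[ \cofib(\ell rh^K\to h^K)\simeq\colim_nh^{\tau_{>n}K}. \]
By \eqref{eq:tower}, the tensor product of such an object with any $h^{K'}$ is killed by $r$, and so is any pullback of it. Hence the tensor products and pullbacks descend to $D$ \cite[Proposition 2.2.1.9]{HA}.

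The restricted Yoneda functor $\QCoh(X)\to\Fun^{\mathrm L}(D'(X),\Sp)$, $M\mapsto(h^K\mapsto\map(K,M))$, is natural for $f_*$ on the left and the transpose of $f^*$ on the right. For $M\in\QCoh(X)^+$ this functional kills the kernel of $r$. The resulting functor
\[ \QCoh(X)^+\to\Fun^{\mathrm L}(D(X),\Sp)=\IndCoh(X) \]
is the usual embedding. So the dual of $D^*$ extends the pushforward functoriality of $\QCoh^+$, and we conclude by \ref{R2}.
\end{proof}

We will regard ind-coherent sheaves as functionals on $D(X)$. Thus $(f_*M)(B)=M(f^*B)$, and $D(X)$ acts on $\IndCoh(X)$ by
\[ (A\cdot M)(B)=M(A\otimes B). \]
If $M$ is bounded above, then $[K]\cdot M=\mathcal Hom(K,M)$. The assignment $K\mapsto[K^\vee]$ on perfect complexes extends to a symmetric monoidal functor $\QCoh(X)\to D(X)$, which induces the usual action of $\QCoh(X)$ on $\IndCoh(X)$.

\begin{lem}\label{lem:Dadj}
The functor $D^*$ is adjointable in $\PrL$. Write $p_!\dashv p^*$ for $p\in P$ and $j^*\dashv j_!$ for $j\in I$. Then $j_!$ is fully faithful, and the projection maps
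\[ p_!(p^*A\otimes B)\to A\otimes p_!B,\qquad A\otimes j_!B\to j_!(j^*A\otimes B) \]
are equivalences.
\end{lem}
\begin{proof}
Transposition reverses $1$-morphisms and preserves $2$-morphisms, so it transports adjunctions and mates. Adjointability therefore follows from that of $\IndCoh_*$, and $p_!$ and $j_!$ are the transposes of $p^!$ and $j^!$.

The counit $p^*p_*K\to K$ induces a map $p_![K]\to[p_*K]$. For coherent $K$ it is an equivalence, because both objects are compact and
\[ \map([p_*K],[K'])=\map(K',p_*K)=\map(p^*K',K)=\map([K],p^*[K']). \]
The case $K\in\APerf(X)$ follows from \eqref{eq:tower}, since $p_*$ has finite cohomological dimension. So on the generators $[K]$, the first projection formula is the quasi-coherent one.

By transposing \ref{R2}, $j_!$ is fully faithful and $j_!j^*$ is the tensor product with an object. So the image of $j_!$ is an ideal. Both sides of the second projection map lie in this image, and $j^*$ inverts the map.
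\end{proof}

\subsection{\texorpdfstring{$\gamma$}{gamma}-sheaves and their action on Cartier modules}

\begin{defn}
The category of \emph{$\gamma$-sheaves} on $X$ is $G(X)=\LEq(\id,F^*)$, formed from $D(X)$. Its objects are pairs $(A,\gamma\colon A\to F^*A)$. The defining pullback can be taken in $\CAlg(\PrL)$, naturally in $X$. This gives a functor $G^*\colon\cN^\op\to\CAlg(\PrL)$ and a conservative forgetful transformation $G^*\to D^*$.
\end{defn}

\begin{lem}\label{lem:Gadj}
Lemma \ref{lem:Dadj} also holds for $G^*$, and the forgetful functor commutes with $p_!$ and $j_!$.
\end{lem}
\begin{proof}
For a $\gamma$-sheaf $A$, equip $p_!A$ with the map $p_!A\to p_!F^*A\to F^*p_!A$. Then the unit $A\to p^*p_!A$ is a map of $\gamma$-sheaves. For a $\gamma$-sheaf $B$ it induces equivalences
\[ \map_D(p_!A,B)\simeq\map_D(A,p^*B),\qquad\map_D(p_!A,F^*B)\simeq\map_D(A,F^*p^*B). \]
By the equalizer formula in \ref{R3}, it is the unit of an adjunction on $\gamma$-sheaves.

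For $j\in I$ the Frobenius square is cartesian, so $F^*j_!\simeq j_!F^*$. Equip $j_!A$ with $j_!A\to j_!F^*A\simeq F^*j_!A$, and argue in the same way with the counit. The remaining assertions can now be checked in $D$.
\end{proof}

\begin{constr}\label{constr:action}
Let $\cD\to\cN$ be the cartesian fibration of $D^*$. The relative functor category from $\cD$ to $\Sp\times\cN$ is the cocartesian fibration of $X\mapsto\Fun(D(X),\Sp)$ \cite[\S7]{GHN}. By Lemma \ref{lem:D}, its full subcategory $\cT$ of colimit-preserving functors is the cocartesian fibration of $\IndCoh_*$. Tensor product followed by evaluation gives
\[ \cD\times_\cN\cD\times_\cN\cT\to\cD\times_\cN\cT\to\Sp. \]
This is adjoint to a functor $\cD\times_\cN\cT\to\cT$ over $\cN$, which is $(A,M)\mapsto A\cdot M$ on fibers. The tensor product preserves cartesian edges. Hence this functor sends a pair consisting of a cartesian and a cocartesian edge to a cocartesian edge.

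For a category $\mathcal X$ over $\cN$, put $\mathcal X^F=\Fun(\mathrm B\mathbb N,\mathcal X)\times_{\Fun(\mathrm B\mathbb N,\cN)}\cN$. This is the category of objects of $\mathcal X$ with an endomorphism lying over Frobenius. Factor such an endomorphism through a cartesian, respectively cocartesian, edge. This identifies $\cD^F$ with the cartesian fibration of $G^*$, and $\cT^F$ with the cocartesian fibration of $\Cart_*$. Their cartesian, respectively cocartesian, edges are detected in $\cD$ and $\cT$. Applying $(-)^F$, we get a functor
\[ \cD^F\times_\cN\cT^F\to\cT^F,\qquad(A,M)\mapsto A\cdot M, \]
with the same behaviour on edges. The structure map of $A\cdot M$ is
\[ F_*(A\cdot M)\xrightarrow{\gamma}F_*(F^*A\cdot M)\simeq A\cdot F_*M\xrightarrow{\kappa}A\cdot M. \]
This extends the Hom pairing of Frobenius modules with Cartier modules used in \cite{Bau,Ren}.
\end{constr}

\begin{lem}\label{lem:action}
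The actions of $D$ on $\IndCoh$ and of $G$ on $\Cart$ preserve colimits in each variable, and satisfy $\one\cdot M\simeq M$ and $(A\otimes B)\cdot M\simeq A\cdot(B\cdot M)$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item For every morphism $f$ we have $f_*(f^*A\cdot M)\simeq A\cdot f_*M$.
\item For $p\in P$ and $j\in I$, the mates $p^*A\cdot p^!M\to p^!(A\cdot M)$ and $j^!(A\cdot M)\to j^*A\cdot j^!M$ of (1) are equivalences.
\item For $p\in P$, the further mate $p_*(A\cdot p^!M)\to p_!A\cdot M$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertions and (1) follow from the construction. By \ref{R1} and Lemma \ref{lem:Gadj}, we may check (2) and (3) in $\IndCoh$. Evaluated at an object of $D$, each of the three maps is the functional $M$ applied to one of the projection maps of Lemma \ref{lem:Dadj}.
\end{proof}

\subsection{Construction of the formalism}

Let $\cN^\Pi$ be the free finite product completion of $\cN$. Its objects are finite families. A morphism $(X_a)\to(Y_b)$ consists of a map of index sets $b\mapsto a(b)$ and morphisms $X_{a(b)}\to Y_b$. We say that it lies in $I$, $P$, $E$ or $\aft$ if the map of index sets is bijective and all components lie in that class. The base change of such a morphism $(Y'_b\to Y_b)$ to $(X_a)$ exists. Its $a$-th component is the fiber product over $X_a$ of the schemes $X_a\times_{Y_b}Y'_b$ with $a(b)=a$. The other axioms of a Nagata setup hold componentwise.

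\begin{thm}\label{thm:gamma}
The functor $G^*$ extends to a symmetric monoidal $2$-functor on $\Span(\cN^\Pi,\all,E)$, and further to a symmetric monoidal functor $\Span(\cN^\Pi,\all,\aft)\to\PrL$. Its forward functoriality $G_!$ is a Zariski cosheaf with values in $\PrL$.
\end{thm}
\begin{proof}
The coproduct in $\CAlg(\PrL)$ is the tensor product. So $(X_a)\mapsto\bigotimes_aG(X_a)$ is a symmetric monoidal functor on $(\cN^\Pi)^\op$. We check that it is adjointable. The adjunctions and the double Beck--Chevalley equivalences of Lemma \ref{lem:Gadj} live in $\PrL$, so they can be tensored. For base change it suffices, by pasting, to treat a morphism in $I$ or $P$ with a single nontrivial component. It also suffices to pull it back along a componentwise morphism, a permutation, a projection, or a diagonal $(X,\dots)\to(X,X,\dots)$. The first case is base change for $G^*$, the next two are trivial, and the last is the projection formula. Theorem \ref{thm:CLL} now gives the $2$-functor.

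Let $X=V_1\cup\dots\cup V_n$ be an open cover. For nonempty $J\subseteq\{1,\dots,n\}$, let $V_J$ be the corresponding intersection and let $e_J\in G(X)$ be the pushforward of its unit. By Lemma \ref{lem:Gadj}, $e_J$ is an idempotent algebra whose category of modules is $G(V_J)$. The inclusion of this category has right adjoint $\mathcal Hom(e_J,-)$. We have $e_J\otimes e_{J'}\simeq e_{J\cup J'}$, and $\one\simeq\lim_Je_J$ by Mayer--Vietoris. To prove $\colim_JG(V_J)\simeq G(X)$, we show that the right adjoints induce an equivalence $G(X)\to\lim_JG(V_J)$. This functor has the left adjoint $(A_J)\mapsto\colim_JA_J$. As the diagrams are finite,
\[ \colim_J\mathcal Hom(e_J,A)\simeq A,\qquad\mathcal Hom(e_k,\colim_JA_J)\simeq\colim_JA_{J\cup\{k\}}\simeq A_k. \]
So the counit and unit are equivalences. Since $G_!$ sends finite disjoint unions to coproducts, this is equivalent to codescent for the \v Cech nerve of $\coprod V_k\to X$.

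Finally, let $f\colon(X_a)\to(Y_a)$ be aft. For each $a$ let $u_a$ be the map to $X_a$ from the disjoint union of a finite affine open cover. Then $u=(u_a)$ and $fu$ lie in $E$. Every base change of $u$ is componentwise the disjoint union of a finite open cover. It satisfies codescent, because $\Delta^\op$ is sifted and the tensor product of $\PrL$ preserves colimits in each variable. Now apply Theorem \ref{thm:Mann}.
\end{proof}

\section{A coherent system of dualizing Cartier modules}\label{sec:omega}

We first study completed products. We then use them to choose dualizing complexes on classical affine schemes, and finally we extend this choice to all of $\cS_E$.

We use Gabber's theorem \cite[Remark 13.6]{Gab}, see also \cite[\S3]{BBST}: every $F$-finite noetherian ring is a quotient of a regular $F$-finite ring with a finite $p$-basis.

\subsection{Completed products}

\begin{setting}
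In this subsection and the next, $X$, $Y$, $Z$, $T$ and $T'$ are classical affine objects of $\cS$, and morphisms between them are of finite type.
\end{setting}

Let $x\colon T=\Spec B\to X=\Spec A$. Put $C=A\otimes_{\Fp}B$, $J=\ker(C\to B)$ and $\widehat C=\lim_nC/J^n$.

\begin{lem}\label{lem:completion}
The ring $\widehat C$ is noetherian, and $\widehat C/J^n\widehat C=C/J^n$. For all discrete modules $M$ over $A$ and $N$ over $B$, the complex $M\otimes^{\mathbf L}_A\widehat C\otimes^{\mathbf L}_BN$ is discrete. If $A$ is regular with $p$-basis $a_1,\dots,a_d$, then $\widehat C=B[[t_1,\dots,t_d]]$, where $t_k=a_k\otimes1-1\otimes a_k$.
\end{lem}
\begin{proof}
The module $J/J^2=\Omega_A\otimes_AB$ is finitely generated, because $A$ is $F$-finite. Lifts of generators define a map from a power series ring over $B$ to $\widehat C$ that is surjective on associated graded rings. By completeness it is surjective on each step of the filtration. This proves the first sentence.

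Suppose that $A$ is regular with a $p$-basis. For $q=p^e$ we have
\[ C/J^{[q]}=A\otimes_{A^q}B=B[t_1,\dots,t_d]/(t_1^q,\dots,t_d^q). \]
The image of $J$ in this ring is nilpotent, so the ideals $J^{[q]}$ and $J^n$ are cofinal. Hence $\widehat C=B[[t]]$.

Let $k$ be the residue field of a maximal ideal of $B$, and let $\mathfrak p=\ker(A\to k)$. The map $A_{\mathfrak p}\to k[[t]]$ induces on cotangent spaces the differential $\mathfrak p/\mathfrak p^2\otimes k\to\Omega_A\otimes k$. This is injective, since the residue field of $\mathfrak p$ is separable over $\Fp$. So a regular system of parameters of $A_{\mathfrak p}$ maps to a regular sequence, and $A\to k[[t]]$ is flat.

Now take a finite projective resolution of a finitely generated $A$-module $M$, and tensor it with $B[[t]]$. By the previous paragraph, the result is exact in positive degrees modulo every maximal ideal of $B$. Every maximal ideal of $B[[t]]$ lies over one of these. By the local criterion \cite[Tag 00MI]{Stacks}, the complex is exact in positive degrees and its cokernel is flat over $B$. This proves the second sentence for finitely generated $M$, and then for all $M$ by filtered colimits.

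In general, write $A=S/\mathfrak a$ with $S$ as in Gabber's theorem, and let $\widehat C_S$ be the corresponding ring for $S$. Then $\widehat C=\widehat C_S/\mathfrak a\widehat C_S=A\otimes^{\mathbf L}_S\widehat C_S$, so the second sentence follows from the case of $S$.
\end{proof}

\begin{defn}
A \emph{neighbourhood} of $x$ is a factorization $T\xrightarrow{s}W\to X\times T$ of the graph of $x$ through a classical noetherian affine scheme $W$, such that
\begin{enumerate}[label=(\roman*)]
\item $W\to X\times T$ is an isomorphism on all infinitesimal neighbourhoods of $T$, and
\item $M\otimes^{\mathbf L}_A\cO(W)\otimes^{\mathbf L}_BN$ is discrete for all discrete $M$ and $N$.
\end{enumerate}
We write $q\colon W\to X$ for the projection, which is flat.

Let $g\colon T'\to T$, and let $W'$ be a neighbourhood of $xg$. A \emph{cartesian map} $w\colon W'\to W$ is a map over $\id\times g$ that is compatible with the sections and identifies $T'$ with the derived fiber product $T\times_WW'$.
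\end{defn}

We have the following supply of neighbourhoods.
\begin{itemize}
\item By Lemma \ref{lem:completion}, $\widehat W_x=\Spec\widehat C$ is a neighbourhood of $x$. It is the completion along $T$ of any other neighbourhood $W$. So there is a flat cartesian map $c\colon\widehat W_x\to W$.
\item If $W$ is a neighbourhood of $x$, then $W\times_TT'$ is a neighbourhood of $xg$, and its projection to $W$ is cartesian.
\item If $f\colon X\to Y$ and $W$ is a neighbourhood of $fx$, then $W_X=X\times_YW$ is a neighbourhood of $x$. This operation preserves cartesian maps.
\end{itemize}
Indeed, (i) and (ii) are stable under these base changes, and by (ii) the ordinary fiber products agree with the derived ones. The first two items give a cartesian map $\widehat W_{xg}\to W$ for each neighbourhood $W$ of $x$. It is unique, because by (i) it is determined on every infinitesimal neighbourhood of $T'$.

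\subsection{Classical affine schemes}

All complexes in this subsection are bounded above. We regard them as quasi-coherent, and we work in homotopy categories. For a neighbourhood $W$ of $x$ put $\Lambda_W=s^!q^*$, and write $\Lambda_x$ when $W=\widehat W_x$.

\begin{lem}\label{lem:Lambda}
For $T'\xrightarrow gT\xrightarrow xX\xrightarrow fY$ there are natural maps
\[ \alpha_f\colon\Lambda_xf^!\xrightarrow{\ \simeq\ }\Lambda_{fx},\qquad\beta_g\colon\Lambda_x\to g_*\Lambda_{xg}. \]
Each family is compatible with composition, and the two families commute. If $R$ is a dualizing complex on $X$, then $\Lambda_xR$ is invertible, and $\beta_g$ induces an isomorphism $g^*\Lambda_xR\simeq\Lambda_{xg}R$.
\end{lem}
\begin{proof}
We first define the maps for arbitrary neighbourhoods. Let $w\colon W'\to W$ be cartesian. The unit $\id\to q'_*q'^*=q_*w_*q'^*$ is adjoint to a map $q^*\to w_*q'^*$. Together with base change it gives
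\[ \beta_w\colon\Lambda_W=s^!q^*\to s^!w_*q'^*\simeq g_*s'^!q'^*=g_*\Lambda_{W'}. \]
Next let $W$ be a neighbourhood of $fx$, and let $f_W\colon W_X\to W$ be the projection. Flat base change gives
\[ \alpha_W\colon\Lambda_{W_X}f^!=s_X^!q_X^*f^!\simeq s_X^!f_W^!q^*\simeq\Lambda_W. \]
Here $q_X^*f^!\to f_W^!q^*$ is adjoint to $f^!\to f^!q_*q^*\simeq q_{X*}f_W^!q^*$.

Base change equivalences are compatible with pasting by \ref{R1}. Hence the $\beta_w$ are compatible with composition in $w$, and the $\alpha_W$ with composition in $f$. To see that they commute, let $w\colon W'\to W$ be a cartesian map between neighbourhoods of $fxg$ and $fx$. The two composites
\[ q_X^*f^!\to w_{X*}q_X'^*f^!\to w_{X*}f_{W'}^!q'^*,\qquad q_X^*f^!\to f_W^!q^*\to f_W^!w_*q'^*\simeq w_{X*}f_{W'}^!q'^* \]
agree, since both are adjoint to $f^!\to f^!q'_*q'^*\simeq q'_{X*}f_{W'}^!q'^*$. Apply $s_X^!$ and paste the base change squares for $s=f_Ws_X$. This gives $g_*\alpha_{W'}\circ\beta_{w_X}=\beta_w\circ\alpha_W$.

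For the completion map $c\colon\widehat W_x\to W$, the map $\beta_c$ is an isomorphism by flat base change. We use it to identify $\Lambda_W$ with $\Lambda_x$. By the compatibilities just proved and the uniqueness of cartesian maps out of completed neighbourhoods, $\alpha_W$ and $\beta_w$ then depend only on $f$ and $g$, and not on the neighbourhoods. This defines $\alpha_f$ and $\beta_g$ and proves their compatibilities.

For the last sentence, choose a closed immersion $i\colon X\to\Spec S$ as in Gabber's theorem. Then $R\simeq\mathcal L\otimes i^!S$ for an invertible complex $\mathcal L$ \cite[Tag 0A7F]{Stacks}. We have
\begin{equation}\label{eq:equivariant}
\Lambda_x(\mathcal L\otimes-)\simeq x^*\mathcal L\otimes\Lambda_x(-),
\end{equation}
compatibly with $\beta_g$. Using this and $\alpha_i$, we reduce to $X=\Spec S$ and $R=S$. Then $\Lambda_xR=\mathrm{RHom}_{B[[t]]}(B,B[[t]])$. The Koszul complex on $t_1,\dots,t_d$ shows that this is $B[-d]$, compatibly with change of $B$.
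\end{proof}

\begin{prop}\label{prop:classical}
On classical affine objects of $\cS$ there are dualizing complexes $\omega_X$ and, for $f\colon X\to Y$ of finite type, isomorphisms $\rho_f\colon\omega_X\simeq f^!\omega_Y$ that are compatible with composition.
\end{prop}
\begin{proof}
Let $\Dual(X)$ and $\Pic(X)$ be the $1$-groupoids of dualizing complexes and of invertible complexes. The first is a torsor under the second. By \eqref{eq:equivariant}, the functor $\Lambda_{\id_X}\colon\Dual(X)\to\Pic(X)$ is an equivalence. For $f\colon X\to Y$ consider
\[ \varphi_f\colon\Lambda_{\id_X}f^!R\xrightarrow{\alpha_f}\Lambda_fR\xrightarrow{\beta_f^{-1}}f^*\Lambda_{\id_Y}R. \]
For $h\colon Y\to Z$, Lemma \ref{lem:Lambda} gives, with whiskering suppressed,
\[ \varphi_h\varphi_f=\beta_h^{-1}\alpha_h\beta_f^{-1}\alpha_f=\beta_h^{-1}\beta_f^{-1}\alpha_h\alpha_f=\varphi_{hf}. \]
So $(\Dual,f^!)$ and $(\Pic,f^*)$ are equivalent pseudofunctors. We let $\omega$ correspond to the section $\cO$ of $\Pic$.
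\end{proof}

\begin{rmk}\label{rmk:BBST}
If $S$ is regular with a $p$-basis of length $d$, then $\Lambda_{\id}(S)=(\Omega^d_S)^\vee[-d]$, so $\omega_S=\Omega_S^d[d]$. For a quotient $A$ of $S$ we get $\omega_A\simeq\mathrm{RHom}_S(A,\Omega^d_S[d])$. This is the complex of \cite{BBST}. In particular $\omega_{\Fp}=\Fp$.
\end{rmk}

\subsection{Derived schemes}

Let $X\in\cS$, and let $i\colon X^\cl\to X$ be the inclusion. Since $F\in P$, the structure map of $M\in\Cart(X)$ is adjoint to a map $UM\to F^!UM$. We call $M$ \emph{unit} if this map is an equivalence. For $f\in E$, the adjoint structure map of $f^!M$ is
\begin{equation}\label{eq:adjoint-structure}
f^!UM\to f^!F^!UM\simeq F^!f^!UM.
\end{equation}
Indeed, for $f$ in $I$ or $P$ this is the mate of the description in \ref{R1}, and the general case follows by composition. So $f^!$ preserves unit objects.

The next statement is a derived analogue of the invariance of Cartier crystals under nilpotent thickenings \cite{BB11,BB13}.

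\begin{prop}\label{prop:nil}
The functor $i^!\colon\Cart(X)\to\Cart(X^\cl)$ is fully faithful on unit objects. Every bounded above unit object of $\Cart(X^\cl)$ is the image of a unit object.
\end{prop}
\begin{proof}
Call a Cartier module \emph{nil} if it lies in the localizing subcategory generated by the objects $(K,0)$ with zero structure map. It suffices to use coherent $K$. By \ref{R3}, $\map((K,0),M)$ is the fiber of $\map(K,UM)\to\map(K,F^!UM)$. So the unit objects form the right orthogonal of the nil objects. In particular, every object maps to a unit object with nil cofiber, and an object that is both unit and nil is zero. The functor $i^!$ preserves colimits and zero structure maps, so it preserves nil objects.

We claim that for every $M\in\Cart(X)$, the cofiber $Q(M)$ of $i_*i^!M\to M$ is a sequential colimit of finite extensions of objects with zero structure map. An object $K\in\APerf(X)$ with a map $K\to F_*K$ defines a $\gamma$-sheaf $[K]$. As $F_*$ is t-exact, this applies to $\cO_X$ and its truncations. By the proof of Lemma \ref{lem:Dadj}, the counit $i_!\one\to\one$ in $G(X)$ is $[\pi_0\cO_X]\to[\cO_X]$. Lemma \ref{lem:action}(3) and \eqref{eq:tower} now give
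\[ Q(M)\simeq[\tau_{\ge1}\cO_X]\cdot M\simeq\colim_n\,[\tau_{\le n}\tau_{\ge1}\cO_X]\cdot M. \]
The $n$-th term is an iterated extension of the objects $[\pi_k\cO_X[k]]\cdot M$ for $1\le k\le n$. These have zero structure map, because Frobenius acts by zero on the positive homotopy groups of an animated $\Fp$-algebra \cite[\S11]{BS}. This proves the claim.

In particular $Q(M)$ is nil. For a unit object $M'$ we obtain
\[ \map(M,M')\simeq\map(i_*i^!M,M')\simeq\map(i^!M,i^!M'), \]
which proves full faithfulness.

Let $N\in\Cart(X^\cl)$ be unit and bounded above, and let $N'$ be the cofiber of $N\to i^!i_*N$. It is bounded above, and the triangle identity gives $i_*N'\simeq Q(i_*N)[-1]$. By the claim, each homotopy sheaf of $i_*N'$ is a filtered colimit of ordinary Cartier modules on which a power of $\kappa$ vanishes. The same holds for $N'$, since $i_*$ is t-exact and an equivalence on hearts. Such sheaves are nil. Hence the bounded objects $\tau_{\ge-n}N'$ are nil, and so is their colimit $N'$.

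Choose a map $i_*N\to M$ with $M$ unit and with nil cofiber. Then $N\to i^!i_*N\to i^!M$ is a map of unit objects with nil cofiber, hence an equivalence.
\end{proof}

\begin{defn}
A Cartier module $\omega\in\Cart(X)$ is \emph{dualizing} if it is unit and $i^!U\omega$ is a dualizing complex on $X^\cl$. We write $\DC(X)$ for the anima of dualizing Cartier modules.
\end{defn}

Such an $\omega$ is bounded above. Indeed, this can be tested by mapping out of the coherent sheaves in the heart, and these are pushed forward from $X^\cl$.

\begin{thm}\label{thm:omega}
There is a section $\omega\in\lim_{X\in\cS_E^\op}\Cart^!(X)$ such that every $\omega_X$ is dualizing.
\end{thm}
\begin{proof}
Exceptional pullback preserves unit objects and classical dualizing complexes, and both conditions are local. So $\DC$ is a subfunctor of $\Cart^!$ on $\cS_E^\op$, and it is a Zariski sheaf.

If $X$ is classical, then $\DC(X)$ is the $1$-groupoid of dualizing complexes $R$ with an isomorphism $R\simeq F^!R$. For $X$ classical and affine, take the pair $(\omega_X,\rho_F)$ of Proposition \ref{prop:classical}. Since $fF=Ff$, compatibility with composition and \eqref{eq:adjoint-structure} show that each $\rho_f$ is a morphism of such pairs. We obtain a section of $\DC$ on classical affine schemes.

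By Proposition \ref{prop:nil}, the natural transformation $\DC(X)\to\DC(X^\cl)$ is an equivalence. Thus $\DC$ is a sheaf of $1$-groupoids, and the section extends to derived affine schemes. By Zariski descent it extends to $\cS_E$.
\end{proof}

\section{Cartier modules on \texorpdfstring{$F$}{F}-finite schemes}\label{sec:main}

We now identify $\gamma$-sheaves with Cartier modules by acting on the section $\omega$ of Theorem \ref{thm:omega}. We then transport the formalism of Theorem \ref{thm:gamma}.

\subsection{Comparison with \texorpdfstring{$\gamma$}{gamma}-sheaves}

\begin{lem}\label{lem:theta}
For $X\in\cS$, the formula $\theta_X(A)=A\cdot\omega_X$ defines equivalences $D(X)\simeq\IndCoh(X)$ and $G(X)\simeq\Cart(X)$, compatible with the forgetful functors.
\end{lem}
\begin{proof}
If $X$ is classical, then the first functor is the Ind-extension of Grothendieck duality $\Coh(X)^\op\simeq\Coh(X)$. In general, Lemma \ref{lem:action} gives an equivalence $\theta_{X^\cl}i^*\simeq i^!\theta_X$ whose mate $i_*\theta_{X^\cl}\to\theta_Xi_!$ is also an equivalence. The objects $i_![K]=[i_*K]$ with $K\in\Coh(X^\cl)$ are compact generators of $D(X)$. Their images $i_*\theta_{X^\cl}[K]$ are compact generators of $\IndCoh(X)$. For $A\in D(X)$, the map induced by $\theta_X$ on mapping spectra is the composite of equivalences
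\[ \map(i_![K],A)\simeq\map([K],i^*A)\simeq\map(\theta_{X^\cl}[K],i^!\theta_XA)\simeq\map(\theta_Xi_![K],\theta_XA). \]
As $\theta_X$ preserves colimits, it is an equivalence.

By adjunction, $\Cart(X)\simeq\LEq(\id,F^!)$. The second functor is induced on lax equalizers by the first one and by the natural map
\[ F^*A\cdot\omega_X\to F^*A\cdot F^!\omega_X\to F^!(A\cdot\omega_X). \]
This map is an equivalence, because $\omega_X$ is unit and by Lemma \ref{lem:action}(2).
\end{proof}

The action was constructed using pushforwards, while $\omega$ is a section for exceptional pullbacks. The universal property of spans connects the two.

\begin{prop}\label{prop:natural}
The functors $\theta_X$ assemble into equivalences $G^*\simeq\Cart^!$ and $D^*\simeq\IndCoh^!$ of functors on $\cS_E^\op$.
\end{prop}
\begin{proof}
We treat $G$; the proof for $D$ is the same. For $S\in\cS$ put $\cE_S=(\cS_E)_{/S}$. An object $A\in G(S)$ is the same as a cartesian section of $\cD^F$ over $\cE_S$. By Construction \ref{constr:action}, it acts on the restriction of $\cT^F$ to $\cE_S$, preserving cocartesian edges. This is a natural endomorphism of $\Cart_*|_{\cE_S}$, and it is adjointable by Lemma \ref{lem:action}(2). Writing $\End^{\mathrm{adj}}$ for the category of adjointable endomorphisms, we obtain functors
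\begin{align*}
G(S)&\longrightarrow\End^{\mathrm{adj}}(\Cart_*|_{\cE_S})\xleftarrow{\ \simeq\ }\End(\Cart|_{\Span(\cE_S,\all,\all)})\\
&\longrightarrow\End(\Cart^!|_{\cE_S^\op})\longrightarrow\lim_{\cE_S^\op}\Cart^!\simeq\Cart(S).
\end{align*}
The second and third arrows are restrictions, and the second is an equivalence by Theorem \ref{thm:CLL}. The fourth applies an endomorphism to the section $\omega$.

A morphism $S'\to S$ in $E$ induces a functor $\cE_{S'}\to\cE_S$ over $\cS_E$ that preserves $I$, $P$ and pullbacks. By restriction along these functors, every term above is a functor of $S\in\cS_E^\op$, and every arrow is a natural transformation. For the fourth arrow this uses that $\omega$ is defined on all of $\cS_E^\op$. The composite is a natural transformation $G^*\to\Cart^!$. Its component at $S$ is $A\mapsto A\cdot\omega_S$, which is an equivalence by Lemma \ref{lem:theta}.
\end{proof}

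\subsection{The main theorem}

\begin{thm}\label{thm:main}
Transport the formalism of Theorem \ref{thm:gamma}, restricted to $\cS^\Pi$, and the functor $D^*$ along the equivalences $\theta_X$. The result has all the properties stated in Theorem \ref{intro:A}.
\end{thm}
\begin{proof}
By definition,
\[ (A\cdot\omega_X)\otimes^!(B\cdot\omega_X)=(A\otimes B)\cdot\omega_X,\qquad f^!(B\cdot\omega_Y)=f^*B\cdot\omega_X. \]
Parts (a) and (b) hold because $G^*\to D^*$ is a natural transformation of functors to $\CAlg(\PrL)$. For (c), write $N=B\cdot\omega_Y$. By Lemma \ref{lem:action},
\[ f_*(M\otimes^!f^!N)\simeq f_*(f^*B\cdot M)\simeq B\cdot f_*M\simeq f_*M\otimes^!N. \]

By Proposition \ref{prop:natural}, our $2$-functor and that of \cite{MW26} have equivalent restrictions to $\cS_E^\op$. By Theorem \ref{thm:CLL} they are equivalent on $\Span(\cS_E,\all,\all)$. In particular $G_!\simeq\Cart_*$ on $\cS_E$.

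It follows that $G_!$ and $\Cart_*$ are both Zariski cosheaves on the wide subcategory of $\cS$ of all aft morphisms. Every object has a finite open cover all of whose intersections are separated schemes. So both functors are left Kan extended from the full subcategory of separated schemes. That subcategory is contained in $\cS_E$. Hence $G_!\simeq\Cart_*$ on all aft morphisms. This proves the assertions following (d), and it proves (d) when $g$ is aft.

Finally suppose that $f\colon X\to S$ is aft and $g$ is arbitrary. Choose a finite affine open cover of $X$, with intersections $V_J$. The maps $V_J\to X$ and $V_J\to S$ lie in $E$. So the $V_J$, together with the two cone points $X$ and $S$, form a diagram in $\cS_E$. By \ref{R1}, pushforward along the base changes of $g$ is a natural transformation from $\Cart^!$ of the base changed diagram to $\Cart^!$ of this diagram. Take the limit over $J$ and use Zariski descent. The cone point $X$ identifies the limit of the pushforwards with $g'_*$. The cone point $S$ then gives $f^!g_*\simeq g'_*f'^!$.
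\end{proof}

\begin{rmk}\label{rmk:formulas}
Put $\mathbb D=\mathcal Hom(-,\omega)$. Since $\theta[K]=\mathbb DK$, for coherent complexes $M$ and $N$ and any morphism $f$ we have the familiar formulas
\[ M\otimes^!N\simeq\mathbb D(\mathbb DM\otimes\mathbb DN),\qquad f^!M\simeq\mathbb Df^*\mathbb DM. \]
The functor $F_*$ is oplax symmetric monoidal, being left adjoint to $F^!$. For Cartier modules $M$ and $N$, the structure map of the tensor product is
\[ F_*(M\otimes^!N)\to F_*M\otimes^!F_*N\xrightarrow{\kappa\otimes^!\kappa}M\otimes^!N, \]
because its adjoint corresponds to $\gamma\otimes\gamma$. If $a\colon X\to\Spec\Fp$ is separated and aft, then $\omega_X\simeq a^!\Fp$ by Remark \ref{rmk:BBST}.
\end{rmk}

\section{Sharpness of the hypotheses}\label{sec:sharp}

We show that $F$-finiteness is necessary for the tensor product, and then we turn to the functor $f^*$.

\subsection{Tensor products force \texorpdfstring{$F$}{F}-finiteness}

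The proof adapts the dual basis argument that shows that a Frobenius algebra is finite-dimensional.

\begin{thm}\label{thm:converse}
Conditions (i) and (ii) of Theorem \ref{intro:B} are equivalent.
\end{thm}
\begin{proof}
If $X$ is $F$-finite, then (ii) follows from Theorem \ref{thm:main}, since $D(X)$ is a $\QCoh(X)$-algebra and $\theta_X$ is $D(X)$-linear.

Assume (ii), and let $j\colon V\to X$ be an affine open. The restriction functors $j^!$ on $\IndCoh$ and $\Cart$ are localizations. They invert exactly the maps whose underlying map is inverted by $j_*\cO_V\otimes-$. By $\QCoh(X)$-linearity, these maps are stable under tensoring on either side. So the structure in (ii) descends to $V$, and we may assume that $X$ is affine.

Let $R=\pi_0\Gamma(X,\cO_X)$, which we also regard as an object of the heart of $\IndCoh(X)$. An element $a\in R$ acts on each object $M$ by an endomorphism $a_M$. By linearity, $a_M$ corresponds to $\id_M\otimes a_\one$ under $M\simeq M\otimes\one$.

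Since $U$ is monoidal, its left adjoint $L$ is oplax monoidal, and so is $T=UL=\bigoplus_{e\ge0}F_*^e$. Thus we have natural maps
\[ \delta\colon T(M\otimes N)\to TM\otimes TN,\qquad\varepsilon\colon T\one\to\one, \]
and for $N=\one$ the composite $(\id\otimes\varepsilon)\delta$ is the identity of $TM$. Naturality of $\delta$ in $N$ gives
\begin{equation}\label{eq:dual-basis}
T(a_R)\simeq\bigl(\id_{TR}\otimes\varepsilon T(a_\one)\bigr)\circ\delta\colon\ TR\to TR\otimes T\one\to TR.
\end{equation}

The functor $H=\pi_0\Gamma(X,\Psi(-))$ preserves filtered colimits. The object $TR$ lies in the heart and is the filtered union of its coherent subsheaves. Let $v\in H(TR)$ be the element $1$ of the summand $F_*R$. Then $\delta(v)$ lifts to an element $\xi\in H(Q\otimes T\one)$ for some coherent subsheaf $Q\subseteq TR$. By \eqref{eq:dual-basis}, for every $a\in R$ the element $T(a_R)v$ is the image of
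\[ \bigl(\id_Q\otimes\varepsilon T(a_\one)\bigr)\xi\in H(Q). \]
But $T(a_R)v$ is the element $a$ of $F_*R$. Hence $F_*R\subseteq Q$. Since $R$ is noetherian, $F_*R$ is finitely generated.
\end{proof}

\subsection{The remaining half functor}

Recall that $f\colon X\to Y$ is eventually coconnective if quasi-coherent pullback sends $\Coh(Y)$ to $\Coh(X)$.

\begin{prop}\label{prop:half}
The assertions of Proposition \ref{intro:C} hold.
\end{prop}
\begin{proof}
For eventually coconnective $f$ the left adjoint exists by \cite[\S6.4]{MW26}. Conversely, suppose that it exists. The functor $M\mapsto(M,0)$ preserves limits by \ref{R3}, and $f_*M=Uf_*(M,0)$. So $f_*$ on $\IndCoh$ preserves limits and has a left adjoint. This left adjoint preserves compact objects, because $f_*$ preserves colimits. Its value $K'\in\Coh(X)$ on $K\in\Coh(Y)$ corepresents the same functor on $\QCoh(X)^+$ as the quasi-coherent pullback $f^*K$. The two objects therefore have the same truncations $\tau_{\le n}$, and $f^*K$ is bounded.

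Now let $f$ be eventually coconnective. The functors $f^*U$ and $Uf^*$ preserve colimits, and the objects $LM$ generate $\Cart(Y)$ under colimits. From $Uf_*\simeq f_*U$ we get $f^*L\simeq Lf^*$. On $LM$, the comparison map is the sum of the base change maps $f^*F^e_*M\to F^e_*f^*M$. So it is an equivalence if and only if $b\colon f^*F_*\to F_*f^*$ is an equivalence on $\Coh(Y)$.

On $\Coh(Y)$, the map $b$ is the quasi-coherent base change map. It is therefore an equivalence if the Frobenius square is cartesian. Conversely, if $b$ is an equivalence on every $\tau_{\le n}\cO_Y$, then by right t-exactness $f^*F_*\cO_Y\to F_*\cO_X$ is an equivalence. As $F$ is affine, this says that the Frobenius square is cartesian. For \'etale $f$ this holds by \ref{R1}.
\end{proof}

\end{document}
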